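# SEIFERT MANIFOLDS ARE REAL COMPONENTS OF UNIRULED VARIETIES: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the theorem of Huisman and Mangolte that realizes orientable Seifert 3-manifolds as real components of uniruled varieties. It rests on Fourier series and polynomial approximation, and does not need orientability.

### Les variétés de Seifert sont des composantes réelles de variétés uniréglées : une preuve courte

RÉSUMÉ. Nous donnons une preuve courte du théorème de Huisman et Mangolte qui réalise les variétés de Seifert orientables comme composantes réelles de variétés uniréglées. Elle repose sur les séries de Fourier et l'approximation polynomiale, et n'utilise pas l'orientabilité.

## 1. INTRODUCTION

A *Seifert manifold* is a closed connected 3-manifold fibered in circles over a surface, where finitely many multiple fibers are allowed (Definition 2.1). A smooth, projective, geometrically irreducible real variety $X$ is *uniruled* if it is the target of a dominant rational map $Y\times\mathbb P^1\dashrightarrow X$ defined over $\mathbb R$, where $Y$ is a variety of the same kind and $\dim Y=\dim X-1$. The connected components of $X(\mathbb R)$ are the *real components* of $X$.

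Seifert manifolds form one of the families in Kollár's list of the possible real components of a uniruled threefold with orientable real locus [Ko01, Th. 6.6]. His conjecture that all orientable Seifert manifolds are real components of uniruled varieties [Ko01, Conj. 6.7.2] was proved by Huisman and Mangolte [HM05a, Th. 1.1]. We give a simpler proof, which also covers the nonorientable case.

**Theorem 1.1.** *Let $M$ be a Seifert manifold, orientable or not. Then some smooth, projective, geometrically irreducible and uniruled real threefold has a real component diffeomorphic to $M$.*

The proof in [HM05a] uses the geometric classification of Seifert manifolds to set aside the spherical ones, for which it refers to [Ko99]. In the remaining cases it removes the multiple fibers by a finite covering, obtained from orbifold uniformization and Selberg's Lemma. The resulting equivariant circle bundle is made algebraic by means of Klein surfaces, their sheaf cohomology, the Riemann Existence Theorem, GAGA and restriction of scalars. The sequel [HM05b] follows the same method.

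Our strategy needs none of these tools and has no case distinction. We embed $M$ in $\mathbb R^n$ and truncate the Fourier series of its fibers, which makes them rational curves. The parametrized fibers then form an $\mathrm O(2)$-invariant submanifold of a finite-dimensional space of trigonometric polynomials (Theorem 2.3). A small invariant perturbation makes this submanifold semialgebraic and analytic (Theorem 4.1). The perturbed curves are still rational, and they still sweep out a copy of $M$. The Zariski closure of that copy is therefore a uniruled threefold, and it remains to normalize and resolve it (Proposition 3.1).

The techniques are classical. Embedding a manifold with a compact group action by finitely many Fourier modes is the idea of Mostow and Palais [Mo57, Pa57]. The perturbation is Nash's [Na52], averaged over the group; for equivariant forms of his theorem see [DMP89, Ka96]. The use of normalization is due to Artin and Mazur [AM65]. Equivariant algebraic realization is also discussed in [HM05b, §4], for the finite group acting on a plane bundle, where the available results are found not to apply. Our contribution is to apply Nash's argument to the manifold of parametrized fibers instead. All three steps are proved below. Besides elementary analysis and differential topology, we use only the standard facts (a)–(c) stated in Section 3.

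**Conventions.** Manifolds and maps are smooth. Submanifolds have no boundary and are of pure dimension, but need not be connected. Zariski closures are taken in complex affine space. A dot denotes the derivative of a curve.

## 2. Seifert fibrations and trigonometric loops

Let $S^1$ and $D^2$ denote the unit circle and the closed unit disc of $\mathbb C$. We use the same definition as [HM05a].

**Definition 2.1.** *A closed connected 3-manifold $M$ is a* Seifert manifold *if there is a map $f\colon M\to S$ to a surface which, over a closed neighborhood of each point of $S$, is diffeomorphic to one of the models*
$$S^1\times D^2\longrightarrow D^2,\qquad (u,z)\longmapsto u^qz^p,$$
*with $0\le q<p$ coprime integers.*

Put $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $G\cong\mathrm O(2)$ be the group of the transformations $t\mapsto\pm t+a$ of $\mathbb T$, and let $\sigma\in G$ be the reflection $t\mapsto -t$.

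In each model, $\mathbb T$ acts by
$$t\cdot(u,z)=(e^{ipt}u,\;e^{-iqt}z).$$
As $p$ and $q$ are coprime, the orbits are exactly the fibers, and the action is free where $z\ne0$. Its generating vector field vanishes nowhere. Hence the tangent lines to the fibers of $f$ form a line subbundle $L$ of $TM$.

**Lemma 2.2.** *There is a smooth norm on $L$ for which all but finitely many fibers of $f$ have length $2\pi$.*

*Proof.* Cover $S$ by the interiors of finitely many model discs $U_i$, and choose a subordinate partition of unity $(\rho_i)$. Over $U_i$, let $|\cdot|_i$ be the norm on $L$ for which the generator of the action has length $1$. Take the norm $\sum_i(\rho_i\circ f)\,|\cdot|_i$. If $s\in S$ is not the center of any $U_i$, then $f^{-1}(s)$ has length $\sum_i 2\pi\rho_i(s)=2\pi$. $\square$

Let $V=V_{n,d}$ be the vector space of *trigonometric loops*
$$\gamma\colon\mathbb T\to\mathbb R^n,\qquad \gamma(t)=a_0+\sum_{k=1}^d(a_k\cos kt+b_k\sin kt),\qquad a_k,b_k\in\mathbb R^n .$$
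The group $G$ acts linearly on $V$ by $\gamma\mapsto\gamma\circ g$, preserving the $L^2$ inner product. The evaluation map
$$e\colon V\to\mathbb R^n,\qquad e(\gamma)=\gamma(0),$$
is linear and $\sigma$-invariant.

**Theorem 2.3.** *Let $M$ be a Seifert manifold. For suitable $n$ and $d$, there are an embedding $j\colon M\to\mathbb R^n$ and a compact $G$-invariant submanifold $N\subset V_{n,d}$ such that $e$ restricts to a smooth unramified double covering $N\to j(M)$, whose two sheets are exchanged by $\sigma$.*

*Proof.* Let $\pi\colon\tilde M\to M$ be the double covering formed by the unit vectors of $L$, for the norm of Lemma 2.2. For $\xi\in\tilde M$, let $\gamma_\xi\colon\mathbb R\to M$ be the curve that runs along a fiber at unit speed, with $\dot\gamma_\xi(0)=\xi$. It depends smoothly on $\xi$, because $(\xi,t)\mapsto\dot\gamma_\xi(t)$ is the flow of the tautological vector field on $\tilde M$. By Lemma 2.2 it is $2\pi$-periodic for a dense set of $\xi$, hence for all $\xi$. Therefore $G$ acts on $\tilde M$ by the rule
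$$\gamma_{\xi\cdot g}=\gamma_\xi\circ g,$$
and $\xi\cdot\sigma=-\xi$.

Embed $M$ in some $\mathbb R^n$, and let $\Phi(\xi)\in V_{n,d}$ be the Fourier series of $\gamma_\xi$ truncated at order $d$. Truncation commutes with $G$, so $\Phi\colon\tilde M\to V_{n,d}$ is equivariant. In particular $e\circ\Phi$ is $\sigma$-invariant, that is,
$$e\circ\Phi=j\circ\pi$$
for a smooth map $j\colon M\to\mathbb R^n$.

Two integrations by parts show that the $k$-th Fourier coefficients of $\gamma_\xi$, and their first derivatives in $\xi$, are $O(k^{-2})$ uniformly on $\tilde M$. Thus $j$ tends to the inclusion in the $C^1$ topology as $d\to\infty$. Fix $d$ so large that $j$ is an embedding.

By equivariance, $\Phi(\xi)(t)=j(\gamma_\xi(t))$ for all $t$. Hence $\Phi$, followed by the linear map $\gamma\mapsto(\gamma(0),\dot\gamma(0))$, is the restriction to $\tilde M$ of the tangent map $TM\to\mathbb R^n\times\mathbb R^n$ of $j$. That map is an embedding, so $\Phi$ is one too. Take $N=\Phi(\tilde M)$. $\square$

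## 3. Nash manifolds

A *Nash submanifold* of $\mathbb R^n$ is a real analytic submanifold that is also a semialgebraic set. In this section we recall how Artin and Mazur pass from Nash submanifolds to real components (see also [BCR98, Th. 8.4.4]). We need the following standard facts.

(a) Linear images of semialgebraic sets are semialgebraic. A semialgebraic set has finitely many connected components, and they are semialgebraic. Its dimension equals that of its Zariski closure [BCR98, §§2.2, 2.4, 2.8].

(b) Let $\tilde W\to W$ be the normalization of a complex algebraic variety. The points over $x\in W$ correspond bijectively to the analytic branches of $W$ at $x$. At the point corresponding to a smooth branch, the normalization is a local biholomorphism onto that branch [Za50], [GR84, Ch. 8].

(c) The smooth locus of an irreducible affine variety over $\mathbb R$ is isomorphic to a dense Zariski open subset of a smooth projective variety over $\mathbb R$ [Hi64].

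**Proposition 3.1.** *Let $K\subset\mathbb R^n$ be a connected Nash submanifold of dimension $k$, and let $W$ be its Zariski closure.*

(1) *The variety $W$ is defined over $\mathbb R$, geometrically irreducible and of dimension $k$. Every nonempty open subset of $K$ is Zariski dense in $W$.*

(2) *If $K$ is compact, it is diffeomorphic to a real component of a smooth projective variety birational to $W$ over $\mathbb R$.*

*Proof.* (1) Complex conjugation fixes $K$, so it preserves $W$. By analytic continuation, a complex polynomial that vanishes on a nonempty open subset of $K$ vanishes on $K$. This gives the density statement, and shows that the ideal of $W$ is prime. The dimension is given by (a).

(2) The normalization $\tilde W\to W$ is defined over $\mathbb R$. For $x\in K$, the complexification of the germ $(K,x)$ is a smooth germ of dimension $k$ contained in $W$. It is therefore a branch of $W$ at $x$. Let $s(x)\in\tilde W$ be the corresponding point. It is a smooth point by (b), and a real point because the branch is invariant under conjugation.

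The local biholomorphism of (b) commutes with conjugation. So it maps a neighborhood of $s(x)$ in $\tilde W(\mathbb R)$ diffeomorphically onto a neighborhood of $x$ in $K$, with inverse $s$. Thus $s$ is an open embedding of $K$ into the manifold of smooth real points of $\tilde W$. By (c), this manifold is open in $X(\mathbb R)$ for a smooth projective model $X$ of $W$. Being open, compact and connected, $s(K)$ is a real component of $X$. $\square$

## 4. Equivariant approximation

**Theorem 4.1.** *Let a compact group $G$ act orthogonally on a Euclidean vector space $V$, and let $N\subset V$ be a compact invariant submanifold. Then there are equivariant embeddings $h\colon N\to V$, arbitrarily $C^1$-close to the inclusion, such that $h(N)$ is a Nash submanifold.*

*Proof.* For $y\in N$, let $\nu_y\subset V$ be the normal space of $N$ at $y$, let $P_y$ be the orthogonal projection onto $\nu_y$, and let $B_y\subset\nu_y$ be the closed ball of radius $\varepsilon$. Fix $\varepsilon$ so small that the discs $y+B_y$ are the fibers of a compact tubular neighborhood $U$ of $N$. The group $G$ permutes these discs. Define
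$$\varphi(y+v)=v,\qquad P(y+v)=P_y\qquad(y\in N,\ v\in B_y).$$
The maps $\varphi\colon U\to V$ and $P\colon U\to\mathrm{Sym}(V)$ are equivariant, where $G$ acts on symmetric endomorphisms by conjugation.

By the Weierstrass theorem, there are polynomial maps $\psi\colon V\to V$ and $A\colon V\to\mathrm{Sym}(V)$ as $C^1$-close to $\varphi$ and $P$ on $U$ as we wish. Averaging over $G$ keeps them polynomial and does not increase the error, so we may take them equivariant.

Let $\Omega\subset V$ be the set of $x$ such that $\frac12$ is not an eigenvalue of $A(x)$. For $x\in\Omega$, let $Q(x)$ be the orthogonal projection onto the sum of the eigenspaces of $A(x)$ with eigenvalue greater than $\frac12$. It is the unique symmetric idempotent commuting with $A(x)$ for which $(2Q(x)-1)(2A(x)-1)$ is positive definite. Hence $Q$ is equivariant and semialgebraic, and
$$Z=\{x\in\Omega \mid Q(x)\psi(x)=0\}$$
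is an invariant semialgebraic set. On a neighborhood of $U$ the eigenvalues of $A$ are close to $0$ or $1$. So $U\subset\Omega$, and on that neighborhood
$$Q(x)=\frac1{2\pi i}\oint_{|\lambda-1|=1/2}(\lambda-A(x))^{-1}\,d\lambda .$$
This formula shows that $Q$ is analytic there, and $C^1$-close to $P$ on $U$.

We claim that $Z$ meets each disc $y+B_y$ exactly once. Since $\|Q(x)-P(x)\|<1$, the projection $P(x)$ is injective on the image of $Q(x)$. Therefore $Z\cap U$ is the zero set of
$$F=PQ\psi\colon U\to V.$$
This map sends $y+B_y$ into $\nu_y$, and it is $C^1$-close to $PP\varphi=\varphi$. Consequently $v\mapsto v-F(y+v)$ is a contraction of $B_y$ into its interior. It has a unique fixed point $v(y)$, which proves the claim.

By the implicit function theorem, $v(y)$ is smooth in $y$, and tends to $0$ in the $C^1$ topology as the approximations improve. Thus $h(y)=y+v(y)$ is an embedding, $C^1$-close to the inclusion, with image $Z\cap U$. It is equivariant because $Z$ is invariant and $G$ permutes the discs.

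It remains to see that $Z\cap U$ is a Nash submanifold. It lies in the interior of $U$, so it is open and closed in $Z$, hence semialgebraic by (a). For $x$ near a given point $h(y)$ we have $\|Q(x)-P_y\|<1$. Near that point, $Z$ is therefore the zero set of the analytic map $x\mapsto P_yQ(x)\psi(x)\in\nu_y$. This map agrees with $F$ on $y+B_y$, so it is a submersion at $h(y)$. Hence $Z\cap U$ is an analytic submanifold. $\square$

## 5. Uniruled models

*Proof of Theorem 1.1.* Take $j$ and $N\subset V=V_{n,d}$ as in Theorem 2.3. Apply Theorem 4.1, and put $N_1=h(N)$. The map $e\circ h$ is $\sigma$-invariant, so it descends to a map from $N/\sigma\cong M$ to $\mathbb R^n$. For $h$ close enough to the inclusion, this map is $C^1$-close to $j$, and hence is an embedding. Its image
$$M_1=e(N_1)$$
is then diffeomorphic to $M$, and $e\colon N_1\to M_1$ is a local diffeomorphism. Since $e$ is linear and $N_1$ is a Nash submanifold, $M_1$ is analytic, and it is semialgebraic by (a).

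By Proposition 3.1, the Zariski closure $W$ of $M_1$ is a geometrically irreducible real threefold, and $M$ is diffeomorphic to a real component of a smooth projective model $X$ of $W$. We show that $X$ is uniruled.

Choose $\gamma\in N_1$. This loop is not constant, as $\sigma$ acts freely on $N_1$. Its derivative $\dot\gamma\in V$ is therefore nonzero, and it is tangent at $\gamma$ to the orbit $t\mapsto\gamma(\cdot+t)$, which lies in $N_1$. Cut $N_1$ near $\gamma$ by an affine hyperplane through $\gamma$ transverse to $\dot\gamma$. This gives a connected Nash surface $\Sigma\subset N_1$ with
$$T_\gamma N_1=T_\gamma\Sigma\oplus\mathbb R\dot\gamma .$$
It follows that
$$\Sigma\times(-\pi,\pi)\longrightarrow M_1,\qquad(\delta,t)\longmapsto\delta(t)=e\bigl(\delta(\cdot+t)\bigr),$$
is a local diffeomorphism at $(\gamma,0)$.

Now $\delta(t)$ is a rational function, with real coefficients, of $\delta\in V$ and $\tau=\tan(t/2)$. Let $Y_0$ be the Zariski closure of $\Sigma$, which is a geometrically irreducible real surface by Proposition 3.1(1). Since $\Sigma\times\mathbb R$ is Zariski dense in $Y_0\times\mathbb P^1$, we obtain a real rational map
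$$Y_0\times\mathbb P^1\dashrightarrow W,\qquad(\delta,\tau)\longmapsto\delta(t).$$
Its image contains a nonempty open subset of $M_1$, so it is dominant, again by Proposition 3.1(1). Replacing $Y_0$ by a smooth projective model $Y$ gives a dominant rational map $Y\times\mathbb P^1\dashrightarrow X$ over $\mathbb R$. $\square$

*Remark* 5.1. The same proof applies to a closed connected manifold $M$ of any dimension with a nontrivial circle action, fixed points allowed. Take $G=\mathbb T$, $\tilde M=M$ and $\gamma_x(t)=t\cdot x$. Then $\Phi$ is an embedding because $e\circ\Phi=j$ is one, and there is no quotient by $\sigma$ to take. In the last step, choose any nonconstant $\gamma\in N_1$; the slice $\Sigma$ is then a hypersurface of $N_1$. Since connected sums of lens spaces carry such actions [Ra68], this also recovers their realization as real components of uniruled varieties, proved in [HM05b].
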